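\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\wsep}{wsep}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Finitely presented groups with planar separators}
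\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely presented group whose Cayley graph satisfies the planar separator theorem, in its form with vertex costs, is hyperbolic relative to virtually $\Z^2$ subgroups. This applies to every finitely presented group whose $L^2$-Poincar\'e profile is no larger than that of the plane. It also gives a positive answer, with the sharp exponent, to a weighted version of a question of Hume and Mackay.
\end{abstract}

\maketitle

\section{Introduction}

One of the most useful facts about planar graphs is that they are easy to cut. Call a set of vertices in a finite graph $F$ a \emph{cut-set} if each component of its complement has at most $|F|/2$ vertices. Lipton and Tarjan proved in 1979 that a planar graph on $n$ vertices has a cut-set of size $O(\sqrt n)$ \cite{LT}. Djidjev extended this to graphs whose vertices carry arbitrary costs \cite{Dji}. In bounded degree there is also a spectral form, due to Spielman and Teng: the second eigenvalue of the Laplacian is $O(1/n)$ \cite{ST}.

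These theorems enter geometric group theory through the \emph{separation profile} $\sep_\Gamma$ of Benjamini--Schramm--Tim\'ar \cite{BST} and the \emph{Poincar\'e profiles} $\Lambda^p_\Gamma$ of Hume--Mackay--Tessera \cite{HMT20}. Both are monotone under regular maps, and so they obstruct regular maps into planar graphs. Mackay, MacManus and Spriano recently showed that a finitely presented group which maps regularly into a bounded-degree planar graph is virtually a free product of free and surface groups \cite{MMS}. They also point out that the profiles cannot detect this, since there are other groups which satisfy all of the planar bounds.

In this paper we ask what the planar bounds imply on their own, when there is no map to a plane. The basic open problem here is due to Hume and Mackay \cite[Question~1.5]{HM20}; compare \cite[Question~1.3]{MMS}.

\begin{question}\label{q:HM}
Is every finitely presented group $G$ with $\sep_G(n)=o(\sqrt n)$ hyperbolic?
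\end{question}

Our hypothesis is the conclusion of Djidjev's theorem.

\begin{definition}\label{def:ps}
A graph has \emph{planar separators} if there is a constant $C$ such that, for every finite subgraph $F$ and every cost function $c:V(F)\to[0,\infty)$, some cut-set $S$ of $F$ satisfies
\[
\sum_{v\in S}c(v)\le C\Big(\sum_{v\in V(F)}c(v)^2\Big)^{1/2}.
\]
A finitely generated group has planar separators if one of its locally finite Cayley graphs does.
\end{definition}

Our main result is that this inequality forces negative curvature away from a family of periodic flats.

\begin{alphtheorem}\label{thm:main}
Every finitely presented group with planar separators is hyperbolic relative to a finite, possibly empty, collection of virtually $\Z^2$ subgroups.
\end{alphtheorem}

Here we allow the group itself to be virtually $\Z^2$. Nothing is assumed about torsion, dimension or the Dehn function. It follows that such a group is either hyperbolic or contains $\Z^2$, and that it has at most quadratic Dehn function and solvable word problem \cite{Osin}.

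The Spielman--Teng bound says that $\Lambda^2_\Gamma(r)\lesssim\sqrt r$, and any bounded-degree graph with this property has planar separators (Lemma~\ref{lem:ST}). We thus obtain a structure theorem for the groups which pass the spectral test of \cite[Thm.~1.2]{MMS}.

\begin{alphcor}\label{cor:poincare}
A finitely presented group $G$ with $\Lambda^2_G(r)\lesssim\sqrt r$ is hyperbolic relative to virtually $\Z^2$ subgroups.
\end{alphcor}

Define the \emph{weighted separation profile} $\wsep_\Gamma(n)$ as the supremum, over finite subgraphs $F$ and costs $c:V(F)\to[0,1]$ with $\sum c(v)^2\le n$, of the least cost of a cut-set. Allowing only $c\equiv1$ gives $\sep_\Gamma(n)$. For the weighted profile, Question~\ref{q:HM} has a positive answer.

\begin{alphcor}\label{cor:gap}
If a Cayley graph $\Gamma$ of a finitely presented group satisfies $\wsep_\Gamma(n)=o(\sqrt n)$, then the group is hyperbolic.
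\end{alphcor}

The group $\Z^2$ shows that Corollary~\ref{cor:gap} is sharp. The costs cannot be dropped from Theorem~\ref{thm:main}, as $F_2\times\Z$ has separation profile $\sqrt n$ \cite{BST}. We stress that we do not settle Question~\ref{q:HM} in its original, unweighted form.

One of our tools holds without finite presentability. It says that the Cayley graph can be divided, at any scale, like a planar map in which every country has boundedly many corners.

\begin{alphtheorem}\label{thm:partition}
Let $\Gamma$ be a Cayley graph of a non-amenable finitely generated group with planar separators. There is a constant $k$ with the following property. For every finite $Y\subset V(\Gamma)$, every $m\ge1$ and every square-summable $\sigma:V(\Gamma)\to[0,\infty)$, there are sets $Z\subset S\subset V(\Gamma)$ such that:
\begin{enumerate}
\item $|Z|\le k(|Y|/m+1)$;
\item each component of $\Gamma\setminus S$, and each component of $S\setminus Z$, contains at most $2m$ points of $Y$ and has at most $k$ neighbours in $Z$;
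\item $\sigma$ is summable on each component of $S\setminus Z$.
\end{enumerate}
\end{alphtheorem}

\subsection{Known results on groups with small separators}

The bound $\Lambda^2(r)\lesssim\sqrt r$ holds for bounded-degree graphs which are planar \cite{ST}, exclude a finite minor \cite{BLR}, or are string graphs \cite{Lee17}. For the first two classes, the finitely presented groups which map regularly into them are virtually planar \cite{MMS,Mac}. Those proofs use a drawing in the plane or the structure theory of excluded minors.

The class in Corollary~\ref{cor:poincare} is much larger. It contains every hyperbolic group whose boundary has conformal dimension less than two \cite{HMT22} (see \cite[\S\S1--2]{HM25}), and every finitely presented group which maps regularly into one of these. In particular, the conclusion cannot be improved to virtual planarity.

Less is known about deducing hyperbolicity from a profile. Hume and Mackay answer Question~\ref{q:HM} positively for groups which are already known to have at most quadratic Dehn function \cite{HM20}. In \cite[\S1.2]{HM25} they ask for a group with $\Lambda^p(r)\lesssim r^{1-1/p}$, for some $p$, which is not a subgroup of a relatively hyperbolic group with virtually nilpotent peripheral subgroups. Corollary~\ref{cor:poincare} shows that there is no finitely presented example with $p=2$.

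Any proof has to use the group action. Two horodiscs glued along their boundaries form a plane of bounded geometry, so the result has planar separators. It has exponential filling function and contains no flat.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

We prove a linear isoperimetric inequality, with coefficients modulo 2, for a coned-off Cayley complex. If this fails, then least-area fillings viewed from a random point converge to an infinite area-minimising cycle. Limits of this kind go back to Gromov and to Mosher--Oertel \cite{MO}. Planar separators force the limit to be \emph{polar}, which is a strong form of recurrence. A one-ended polar set converges to a point at infinity which we call a \emph{cusp}, and cusp stabilisers have at most quadratic growth.

We then cut the cycle using Theorem~\ref{thm:partition}. The corners at which a given border ends form a cochain of bounded size, which vanishes on every polar cycle. This bound plays the role of the bounded fibres of a regular map in \cite{MMS}. If the corners always cancel in nearby pairs, a surgery reduces the area, which is impossible. A cluster of corners which does not cancel must be cancelled by boundedly many distant ones, and this determines the cusp of the cycle up to finitely many choices. There are only finitely many clusters up to translation, so we find finitely many orbits of cusps with large stabilisers. These supply the peripheral subgroups. Finally, a growth argument traps the cycle near the stabiliser of its cusp, where fillings are linear.

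\subsection{Questions}

A positive answer to the following would settle Question~\ref{q:HM}.

\begin{question}
Does every finitely presented group with $\sep(n)=o(\sqrt n)$ have planar separators?
\end{question}

We also do not know whether finite presentability is needed in the absence of torsion.

\begin{question}
Is every torsion-free finitely generated group with planar separators finitely presented?
\end{question}

\section{Preliminaries}

\subsection{Conventions}

We identify the vertices of a Cayley graph $\Gamma$ with the group $G$, which acts on the left. We write $\Delta$ for the degree, $B(x,r)$ for closed balls and $N_r(A)$ for closed neighbourhoods. Sets of vertices are treated as induced subgraphs. The letter $C$ denotes a constant which may change from line to line.

For $f:G\to[0,\infty)$ we write $f(A)=\sum_{v\in A}f(v)$, and $\|f\|$ is the $\ell^2$-norm. Let $f^*(v)$ be the maximum of $f$ on $v$ and its neighbours, so that $\|f^*\|^2\le(\Delta+1)\|f\|^2$. The \emph{$f$-length} of a path is the sum of $f$ over its vertices, and $d_f(x,y)$ is the infimal $f$-length of a path from $x$ to $y$.

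A \emph{gauge} is a non-negative function in $\ell^2(G)$. Given countably many gauges, there is a gauge which dominates a positive multiple of each. The \emph{marginal} of a random set $S$ is the function $v\mapsto\mathbb P(v\in S)$.

\subsection{Poincar\'e profiles}

Let $\nabla f(v)$ be the maximum of $|f(u)-f(v)|$ over the neighbours $u$ of $v$. A bounded-degree graph satisfies $\Lambda^2(r)\lesssim\sqrt r$ exactly when there is $C$ such that every subgraph with $n\ge2$ vertices carries a non-zero function $f$ of mean zero with $\|\nabla f\|^2\le C\|f\|^2/n$ \cite{HMT20}. The following is a version of Cheeger's argument.

\begin{lemma}\label{lem:ST}
A bounded-degree graph with $\Lambda^2(r)\lesssim\sqrt r$ has planar separators.
\end{lemma}

\begin{proof}
Let $F$ be a subgraph with $n\ge2$ vertices, and let $c$ be a cost. Subtracting a median from $f$ and taking the positive or negative part, we get a non-zero $g\ge0$, supported on at most $n/2$ vertices, with $\|\nabla g\|^2\le2C\|g\|^2/n$. Let $A_t=\{g^2>t\}$, and let $\partial A_t$ consist of the vertices of $A_t$ with a neighbour outside $A_t$. Then
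\[
\int_0^\infty c(\partial A_t)\,dt\le2\sum cg\nabla g\le\|cg\|^2+\|\nabla g\|^2\le\int_0^\infty\Big(c^2(A_t)+\frac{2C|A_t|}{n}\Big)dt.
\]
So some non-empty $A$ with $|A|\le n/2$ has $c(\partial A)\le c^2(A)+2C|A|/n$. Now normalise $\|c\|=1$, delete $A$, and repeat until at most half of the original vertices remain. The sets $\partial A$ together form a cut-set of cost at most $1+4C$.
\end{proof}

\subsection{Chains and area}\label{sec:chains}

If $G$ is finitely presented, we can choose $\Gamma$ so that the complex $X$ obtained by filling in all triangles is simply connected. Chains and cochains have coefficients in $\Z/2$, may be infinite, and are identified with sets of cells. A finite cochain is \emph{even} or \emph{odd} on a chain according to the size of their intersection. The \emph{area} of a finite 1-cycle is the least size of a 2-chain which it bounds. In $X$, cycles of bounded length have bounded area. We recall a standard fact.

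\begin{lemma}\label{lem:connected}
If $S\subset G$ separates two vertices $x,y\notin S$, then so does some component of $S$.
\end{lemma}

\begin{proof}
Let $A$ be the component of $x$ in $\Gamma\setminus S$. For each component $Q$ of $S$, the edges between $A$ and $Q$ form a cocycle of $X$, and hence a coboundary. A path from $x$ to $y$ meets one of these coboundaries an odd number of times, and then so does every such path.
\end{proof}

\subsection{Random limits}\label{sec:limits}

Let $Y_n\subset G$ be finite and non-empty, and let $x_n\in Y_n$ be uniformly random. A \emph{random limit} of $(Y_n)$ is a subsequential limit in distribution of the sets $x_n^{-1}Y_n$. We may carry along extra data from a compact $G$-space. The component $Y$ of $1$ in a random limit is unimodular. That is, it satisfies the \emph{mass transport principle}: for any translation-invariant measurable rule for sending mass between points of $Y$, the expected mass leaving $1$ equals the expected mass arriving at $1$ \cite{AL}.

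We use two consequences, which hold almost surely when $Y$ is infinite. First, an equivariantly defined subset of $Y$ is empty or infinite. Second, if $Y$ is recurrent then it has at most two ends; see \cite[\S\S6,8]{AL} and \cite[Prop.~3.7]{AHNR}.

\subsection{Relative hyperbolicity}

A graph is \emph{fine} if each edge lies in finitely many circuits of any given length. Suppose that $G$ acts on a connected, fine, hyperbolic graph with finite edge stabilisers, finitely generated vertex stabilisers and finitely many orbits of edges. Then $G$ is \emph{hyperbolic relative to} representatives of the infinite vertex stabilisers \cite{Bow}. A connected graph which is not hyperbolic contains arbitrarily long 18-bi-Lipschitz embedded circuits \cite[Prop.~5.1]{HM20}.

\section{Proof of Theorem~\ref{thm:partition}}

In this section $G$ is finitely generated, non-amenable, and has planar separators.

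\subsection{Random separators}

We first replace counting measure by an arbitrary mass, and then dualise. Dualities of this type are familiar from \cite{BLR,Lee17}.

\begin{lemma}\label{lem:random}
For every Cayley graph $\Gamma$ of $G$ there is $K\ge1$ with the following property. Let $H$ be $\Gamma$ or a finite subgraph of it, and let $\mu\ge0$ be a finitely supported function on $H$, of total mass $M$. There is a random set $S$, whose marginal $p$ satisfies $\|p\|^2\le KM$, such that every component of $H\setminus S$ has mass at most $1$.
\end{lemma}

\begin{proof}
The case $H=\Gamma$ follows from the finite case by taking a limit in distribution. The conclusion passes from one Cayley graph to another on replacing $H$ and $S$ by bounded neighbourhoods. So assume that $H$ is finite and that $\Gamma$ satisfies Definition~\ref{def:ps} with constant $C_0$.

\emph{Step 1.} We find $\delta>0$, depending only on $\Gamma$, such that if $M=1$ and $\|c\|=1$ then some $S$ with $c(S)\le2C_0$ leaves components of mass at most $1-\delta$. If a vertex has mass more than $\delta$, we delete it. We may therefore assume $\|\mu\|^2\le\delta$.

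Let $\varrho<1$ be the spectral radius of $\Gamma$. Run $N=T^2$ independent simple random walks in $\Gamma$ for $2T$ steps, with initial distribution $\mu$. Let $a(v)$ be the total number of visits to $v$, divided by $N$. Then
\[
\E\|a\|^2\le\delta/(1-\varrho)^2+O(T/N).
\]
Among the $NT$ visits made after time $T$, the expected number of ordered pairs at a common vertex is at most $2NT/(1-\varrho)+N^2T^2\varrho^{2T}$. We apply Markov's inequality to these two bounds, the Cauchy--Schwarz inequality to the second, and the law of large numbers to the starting points. For large $T$ this gives an outcome in which
\begin{itemize}
\item $\|a\|\le\eps:=3\sqrt\delta/(1-\varrho)$,
\item the walks visit at least $(1-\varrho)NT/12$ distinct vertices, and
\item the empirical distribution of the starting points is within $\delta$ of $\mu$ in total variation.
\end{itemize}

Let $F$ be the union of $H$ and these walks, with cost $\eps c+a$. It has a cut-set $S$ of cost at most $2C_0\eps$. Thus $c(S)\le2C_0$, and at most $2C_0\eps N$ of the walks meet $S$. If a component of $H\setminus S$ had mass more than $1-\delta$, then one component of $F\setminus S$ would contain all but
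\[
|H|+(2C_0\eps+2\delta)N(2T+1)
\]
vertices of $F$. For small $\delta$ and large $T$ this number is less than $|F|/2$, a contradiction.

\emph{Step 2.} Now let $M$ and $c$ be arbitrary. For $j=0,1,\dots$, as long as $(1-\delta)^jM>1$, apply Step 1 to each remaining component of mass more than $(1-\delta)^{j+1}M$. There are at most $(1-\delta)^{-j-1}$ of these, so by Cauchy--Schwarz stage $j$ costs at most $2C_0(1-\delta)^{-(j+1)/2}\|c\|$. Summing, we get a set of cost at most $\sqrt{KM}\,\|c\|$ which leaves components of mass at most $1$.

\emph{Step 3.} Consider the sets $S$ which leave components of mass at most $1$. Let $p$ be the point of least norm in the convex hull of their indicator functions. Then $p(S)\ge\|p\|^2$ for each such $S$. Step 2 with $c=p$ gives $\|p\|\le\sqrt{KM}$.
\end{proof}

If $d_p(x,y)\le1/2$, then $x$ and $y$ lie in a common component of $H\setminus S$ with probability at least $1/2$. Hence for every $x$,
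\begin{equation}\label{eq:ball}
\mu(\{y:d_p(x,y)\le1/2\})\le2.
\end{equation}

\subsection{Walls and corners}

We construct a metric in which balls have bounded area, and then cut twice along minimal separating sets. The second step follows Papasoglu's argument for Uryson width \cite{Pap}.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
We may assume $\|\sigma\|\le1$. It is enough to prove the theorem with $\Gamma$ replaced by a large ball $H\supset Y$, with a uniform bound on the sums in (3). Indeed, we can then take a pointwise limit of the sets $S$ and $Z$, and any failure of these bounds in the limit would be witnessed by a finite set.

Put $\theta=1/(2K(\Delta+1))$. Let $\mathcal K$ be the compact convex set of distributions on subsets of $H$ whose marginals satisfy $\|p\|^2\le2K|Y|/m$. For $\pi\in\mathcal K$ with marginal $p$, the function
\[
\mu_\pi=\mathbf 1_Y/m+\theta(p^*)^2
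\]
has mass at most $2|Y|/m$. Associate to $\pi$ those $\pi'\in\mathcal K$ which are supported on sets leaving components of $\mu_\pi$-mass at most $1$. This correspondence has closed graph and convex values, and the values are non-empty by Lemma~\ref{lem:random}. By Kakutani's theorem it has a fixed point $\pi$. Let $p$ be its marginal.

Give each edge $uv$ the length $(p+\sigma)(u)+(p+\sigma)(v)$, and write $D(x,r)$ for the closed balls of the resulting pseudometric on the vertices. The function $w=2(p+\sigma)^*$ bounds the lengths of the edges at each vertex. We have $\mu_\pi(D(x,1/2))\le2$: this is clear if the ball is a single point, and follows from \eqref{eq:ball} otherwise. So there is a constant $M_0$, depending only on $\Gamma$, with
\begin{equation}\label{eq:area}
\begin{gathered}
|Y\cap D(x,1/2)|\le2m,\qquad w^2(D(x,1/2))\le M_0,\\
\|w\|^2\le M_0(|Y|/m+1).
\end{gathered}
\end{equation}

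Choose $S$ to minimise $w(S)$, subject to each component of $H\setminus S$ lying in a ball of radius $1/8$. Then choose $Z\subset S$ to minimise $|Z|$, subject to each component of $S\setminus Z$ lying in a ball of radius $1/16$.

\begin{claim}\label{claim:coarea}
For all $x$, all $0<r\le1/16$ and all $0<t\le1/32$,
\[
w(S\cap D(x,r))\le\frac{w^2(D(x,2r))}{r},\qquad |Z\cap D(x,t)|\le\frac{w^2(D(x,4t))}{2t^2}.
\]
\end{claim}

\begin{proof}
Let $\Sigma_s$ consist of the vertices of $D(x,s)$ with a neighbour outside it. A vertex $v$ lies in $\Sigma_s$ for a set of $s$ of measure at most $w(v)$. For $s\le1/8$ we may replace $S\cap D(x,s)$ by $\Sigma_s$, so minimality gives $w(S\cap D(x,s))\le w(\Sigma_s)$. Averaging over $s\in[r,2r]$ gives the first inequality.

Similarly $|Z\cap D(x,s)|\le|S\cap\Sigma_s|$ for $s\le1/16$. Averaging over $s\in[t,2t]$ gives $|Z\cap D(x,t)|\le w(S\cap D(x,2t))/t$, and we apply the first inequality.
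\end{proof}

It follows that a ball of radius $1/32$ contains at most $2^9M_0$ points of $Z$, and that $w^2(D(x,1/64))\ge2^{-15}$ for $x\in Z$. Given $Z'\subset Z$, consider a maximal subset whose points are more than $1/32$ apart. This shows that
\begin{equation}\label{eq:count}
|Z'|\le2^{24}M_0\;w^2\Big(\bigcup_{x\in Z'}D(x,1/64)\Big).
\end{equation}
Taking $Z'=Z$ gives (1).

Each component in (2) lies in some $D(y,1/8)$, so it contains at most $2m$ points of $Y$. Its neighbours in $Z$ along edges of length at most $1/8$ lie in $D(y,1/4)$, and by \eqref{eq:area} and \eqref{eq:count} there are at most $2^{24}M_0^2$ of them. Any other neighbour is adjacent to a vertex of $D(y,1/8)$ with $w>1/8$, and there are at most $64M_0$ such vertices. This gives (2). Finally, Claim~\ref{claim:coarea} gives $\sigma(Q)\le w(Q)\le16M_0$ for each component $Q$ of $S\setminus Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

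Let $G$ be a finitely presented group with planar separators.

\subsection{Amenable subgroups}

Suppose first that $G$ is non-amenable, and choose $\Gamma$ and $X$ as in Section~\ref{sec:chains}.

\begin{lemma}\label{lem:amenable}
Let $P\le G$ be amenable, and let $m\ge1$. There is a $P$-invariant function $\rho_m\ge0$ on $G$ with $\sum_{P\backslash G}\rho_m^2\le K/m$, such that at most $2m$ elements $g\in P$ satisfy $d_{\rho_m}(1,g)<1/2$. In particular,
\begin{equation}\label{eq:growth}
|P\cap B(1,r)|\le10K(r+1)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $(F_n)$ be a right F\o lner sequence in $P$. Apply Lemma~\ref{lem:random} to $\mathbf 1_{F_n}/m$, obtaining $S_n$ with marginal $p_n$. Let $\rho_m$ be a pointwise subsequential limit of the functions
\[
v\longmapsto\frac1{|F_n|}\sum_{x\in F_n}p_n(xv).
\]
It is $P$-invariant, and Jensen's inequality gives the bound on its norm.

Suppose that $d_{\rho_m}(1,g)<1/2$ with $g\in P$, and let $x\in F_n$ be uniform and independent of $S_n$. For large $n$, with probability more than $1/2$, the point $xg$ lies in $F_n$ and in the same component of $\Gamma\setminus S_n$ as $x$. Each component has at most $m$ points of $F_n$, so there are at most $2m$ such $g$. Since $\rho_m\le\sqrt{K/m}$, taking $m=5K(r+1)^2$ gives \eqref{eq:growth}.
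\end{proof}

By Gromov's theorem \cite{Gro}, every finitely generated subgroup of $P$ is virtually cyclic or virtually $\Z^2$. Moreover, any $\Z^2$ subgroup has finite index in $P$. Indeed, there is $c>0$ such that each of its left cosets has at least $cr^2$ points in $B(1,r)$ for all large $r$.

If $G$ itself is amenable, the same proof applies with $P=G$, in the Cayley graph which has planar separators. In this case we need Lemma~\ref{lem:random} only for the constant mass $1/m$ on the subgraph $F_n$, where Definition~\ref{def:ps} replaces Step~1. So $G$ is virtually cyclic or virtually $\Z^2$, and Theorem~\ref{thm:main} holds. \emph{From now on, $G$ is non-amenable.}

\subsection{Polar sets and cusps}

\begin{definition}[Polar]
A set $Y\subset G$ is \emph{polar} if there is a gauge $\sigma$ such that every $d_\sigma$-bounded subset of $Y$ is finite.
\end{definition}

In that case, every connected set $Q$ with $\sigma(Q)<\infty$ meets $Y$ in a finite set. Subsets, finite unions and bounded neighbourhoods of polar sets are polar.

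The functions $(1-d_\sigma(1,\cdot)/n)_+$ have finite support on $Y$ and tend to $1$ pointwise, while their Dirichlet energies tend to $0$. Thus an infinite connected polar set is recurrent, and hence amenable. The same is true after joining all pairs of its points at distance at most $R$, for any fixed $R$.

The next lemma is an ambient version of the recurrence theorems for distributional limits of Benjamini--Schramm \cite{BS01} and Lee \cite{Lee21}.

\begin{lemma}\label{lem:polar}
A random limit $Y$ of finite sets $Y_n\subset G$ is almost surely polar.
\end{lemma}

\begin{proof}
Fix $m$, and let $p$ be the marginal given by Lemma~\ref{lem:random} for $\mathbf 1_{Y_n}/m$. For $x\in Y_n$, let $p_x$ agree with $p$ on $\{x\}\cup N_1(\{u:d_p(x,u)<1/4\})$ and vanish elsewhere. A path from $x$ of $p_x$-length less than $1/4$ has $p$-length less than $1/4$. So by \eqref{eq:ball}, at most $2m$ points $y\in Y_n$ have $d_{p_x}(x,y)<1/4$. Also by \eqref{eq:ball}, each vertex lies in the support of $p_x$ for at most $Cm$ points $x$. Hence $\sum_x\|p_x\|^2\le Cm\|p\|^2\le C|Y_n|$.

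Translate by $x_n^{-1}$, and pass to a joint limit for all $m=2^j$. We obtain random functions $q_j$ with
\[
\E\|q_j\|^2\le C,\qquad \E\,q_j(v)^2\le2^{-j}K\quad\text{for all }v,
\]
such that $d_{q_j}(1,y)\ge1/4$ for all but finitely many $y\in Y$. Almost surely $q_j\to0$ pointwise, and by Fatou's lemma some subsequence is bounded in $\ell^2$. This subsequence tends weakly to $0$, so it has finite convex combinations $\sigma_i$ with $\|\sigma_i\|\le2^{-i}$. Each satisfies $d_{\sigma_i}(1,y)\ge1/4$ for all but finitely many $y\in Y$. The gauge $\sum\sigma_i$ shows that $Y$ is polar.
\end{proof}

\begin{definition}[Cusp]
An infinite set $Y\subset G$ is \emph{pointed} if there is a gauge $\sigma$ with the following property: for every connected $Q$ with $\sigma(Q)<\infty$, all but finitely many points of $Y$ lie in a single component of $\Gamma\setminus Q$. Two pointed sets are equivalent if their union is pointed. A \emph{cusp} is an equivalence class.
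\end{definition}

An infinite subset of a pointed set represents the same cusp. So does a bounded neighbourhood, as one sees by replacing $Q$ with $N_1(Q)$ and $\sigma$ with $\sigma^*$. Consequently, bounded neighbourhoods of representatives of distinct cusps have finite intersection.

A connected one-ended polar set is pointed. Applying Lemma~\ref{lem:polar} to large boxes, we see that every virtually $\Z^2$ subgroup is polar, and hence pointed.

The first half of the next proof is in the spirit of the construction of harmonic functions in \cite{BS96}. The second half adapts Hopf's argument for ends.

\begin{proposition}\label{prop:stab}
The stabiliser of a cusp is amenable.
\end{proposition}

\begin{proof}
Let $Y$ represent $\xi$, and suppose that $\Stab(\xi)$ has a finitely generated non-amenable subgroup. Let $(W_n)$ and $(W_n')$ be independent simple random walks on this subgroup, starting at $1$. Interpolate their steps by translates of finitely many paths in $\Gamma$. Let $h_T(v)$ be the expected number of visits of one walk to $v$ from time $T$ onwards. By non-amenability, $h_0\in\ell^2$ and $\|h_T\|\to0$. Fix $T$ with $\|h_T\|\sqrt{2K}\le1/16$.

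Apply Lemma~\ref{lem:random} to twice the law of $W_n$, for $n\ge T$, obtaining $S_n$ independent of the walks. The points $W_n$ and $W_n'$ lie in a common component of $\Gamma\setminus S_n$ with probability at most $1/2$. With probability at least $7/8$, both walks avoid $S_n$ from time $T$ onwards. So $W_T$ and $W_T'$ lie in a common component with probability at most $5/8$. Lying in a common component is an open condition, so the same bound holds for a limit $S$ of the $S_n$ in distribution. The marginal of $S$ has norm at most $\sqrt{2K}$. Hence, with probability at least $1/4$, the tails of the two walks lie in distinct components of $\Gamma\setminus S$.

Let $Q$ be the component of $1$ in $S\cup B(1,R)$. Its marginal $q$ lies in $\ell^2$, so each walk meets $Q$ only finitely often. By Lemma~\ref{lem:connected}, we can choose $R$ so that with positive probability the walks end up in distinct components of $\Gamma\setminus Q$. Each gauge is almost surely summable on $Q$. So almost surely there is a component $\Out(Q)$ of $\Gamma\setminus Q$ which, for each $g\in\Stab(\xi)$, contains all but finitely many points of $gY$. Let $\In(Q)$ be the union of the other components. The walk $(W_n)$ ends up in $\In(Q)$ with some probability $a>0$.

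Let $Q'$ be an independent copy of $Q$. Up to an error whose probability tends to $0$, the event $W_n\in\In(Q)$ depends only on $Q$ and the first half of the $n$ increments. Likewise the event $W_n^{-1}\in\In(Q')$ depends only on $Q'$ and the second half. So both hold with probability tending to $a^2$. Also
\[
\E|Q\cap W_nQ'|=\E\sum_vq(v)q(W_n^{-1}v)\longrightarrow0.
\]
There is therefore an outcome, and an element $g\in\Stab(\xi)$, with $g\in\In(Q)$, $1\in g\In(Q')$ and $Q\cap gQ'=\emptyset$. The connected set $gQ'$ contains $g$, so it lies in $\In(Q)$. Hence the connected set $Q\cup\Out(Q)$ avoids $gQ'$. It contains $1$, so it lies in $g\In(Q')$. But $\Out(Q)$ and $g\Out(Q')$ both contain almost all of $gY$, a contradiction.
\end{proof}

\subsection{Relations}

For a gauge $\sigma$, consider the 1-cochains $e$ of $X$ such that $\delta e$ is finite and all edges of $e$ meet one connected set $Q$ with $\sigma(Q)<\infty$. Let $\mathcal R_\sigma$ be the span of these cochains $\delta e$.

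\begin{definition}[Relation]
A \emph{relation} is an element of $\mathcal R=\bigcap_\sigma\mathcal R_\sigma$.
\end{definition}

The space $\mathcal R$ is $G$-invariant. There are only countably many finite cochains, so countably many gauges suffice in the intersection. We can therefore fix a single gauge $\sigma_0$ with $\mathcal R=\mathcal R_{\sigma_0}$. Call a chain polar if its vertex set is polar.

\begin{lemma}\label{lem:even}
Let the 2-cycle $z$ be a locally finite sum of polar chains $z_i$, whose boundaries all lie in one polar set. Then every relation is even on $z$.
\end{lemma}

\begin{proof}
Choose a gauge $\sigma$ which works for all of these polar sets, and let $e$ be as in the definition of $\mathcal R_\sigma$. Then $e$ contains finitely many edges of each $z_i$, and finitely many edges of $\bigcup_i\partial z_i$. Hence $\langle\delta e,z\rangle=\sum_i\langle e,\partial z_i\rangle=\langle e,\partial z\rangle=0$.
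\end{proof}

Put $k_1=k\Delta^2$, where $k$ is an integer as in Theorem~\ref{thm:partition}. A non-empty finite 2-cochain $b$ is a \emph{germ} if for every $n$ there is a cochain $b_n$, possibly empty, at distance at least $n$ from $b$, such that $b+b_n$ is a relation of size at most $k_1$.

\begin{lemma}\label{lem:germs}
There is $L\ge1$ such that every relation of size at most $k_1$ is a disjoint union of germs of diameter at most $L$.
\end{lemma}

\begin{proof}
Let $c_n$ be a counterexample for $L=n$. After passing to a subsequence, $c_n$ is a disjoint union of translates of fixed cochains $b^1,\dots,b^j$, and the distances between these translates tend to infinity. Each $b^i$ is then a germ, which is a contradiction for large $n$.
\end{proof}

Call a germ \emph{small} if its diameter is at most $L$. The following proposition is the source of the peripheral subgroups.

\begin{proposition}\label{prop:special}
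One can assign $G$-equivariantly to each cusp $\xi$ a set $H_\xi\subset G$ such that:
\begin{enumerate}
\item $H_\xi$ is a finite union of $\Stab(\xi)$-orbits, and is empty outside finitely many $G$-orbits of cusps;
\item if a 2-cycle $z$ lies in a polar set representing $\xi$, then every small germ which is odd on $z$ lies in $H_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Choose representatives for the finitely many orbits of small germs which are not relations. For each representative $b$, choose cochains $b_n$ as in the definition; these are non-empty. List one vertex from each triangle of $b_n$ as $x_n^1,\dots,x_n^{k_1}$, allowing repetitions.

Let $\Xi(b)$ be the set of cusps represented by $\{x_n^i:n\in I\}$ for some $i$ and some $I\in\mathcal U$. Any two members of $\mathcal U$ have infinite intersection, so each $i$ gives at most one cusp. Thus $\Xi(b)$ is finite. Let $H_\xi$ be the union of the vertex sets of all translates $gb$ with $g^{-1}\xi\in\Xi(b)$. Then (1) holds.

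For (2), the germ is not a relation by Lemma~\ref{lem:even}. After translating, we may assume that it is a representative $b$. By Lemma~\ref{lem:even} again, every $b_n$ is odd on $z$. So for some $i$, the point $x_n^i$ is a vertex of $z$ for $\mathcal U$-almost all $n$. Hence $\xi\in\Xi(b)$.
\end{proof}

Call a cusp $\xi$ \emph{special} if $H_\xi\ne\emptyset$.

\subsection{Surgery}

For a chain $z$ and a set $U\subset G$, let $z_U$ consist of the cells of $z$ whose vertices all lie in $U$. We show that, away from odd germs, a cycle is very far from minimising area.

\begin{proposition}\label{prop:surgery}
For every $\eps>0$ there is $C_\eps$ such that the following holds. Let $z$ be a 2-cycle in $X$, and let $U$ be a finite set containing no small germ which is odd on $z$. Let $\nu$ be the number of vertices of $z_U$ within distance $L$ of $G\setminus U$. Then
\[
\Area(\partial z_U)\le\eps|z_U|+C_\eps\nu.
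\]
\end{proposition}

\begin{proof}
Write $y=z_U$. We may assume $\nu\ge1$, since otherwise $\partial y=0$. Apply Theorem~\ref{thm:partition} to the vertex set of $y$, a large $m$, and $\sigma_0$. Call the components of $\Gamma\setminus S$ \emph{rooms}, the components of $S\setminus Z$ \emph{walls}, and both \emph{pieces}. A triangle meets at most one room and at most one wall. A piece is \emph{bad} if it contains one of the $\nu$ vertices in the statement, and \emph{good} otherwise. The constants $C$ below do not depend on $m$.

For a room $\Omega$ and a wall $Q$, let $c_{\Omega Q}$ be the set of triangles of $X$ with one vertex in each of $\Omega$, $Q$ and $Z$. It has size at most $k_1$, and it is the coboundary of the set of edges between $\Omega$ and $Q$. So it is a relation.

Let $W_{\Omega Q}$ be the sum of the edges $qq'$ over the triangles $vqq'$ of $y$ with $v\in\Omega$ and $q,q'\in Q$. Suppose that $\Omega$ and $Q$ are good. Then each edge $vq$ from $\Omega$ to $Q$ lies in an even number of triangles of $y$. Summing the endpoint $q$ over all such incidences gives
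\[
\partial W_{\Omega Q}=\sum_{\tau\in y\cap c_{\Omega Q}}q(\tau),
\]
where $q(\tau)$ is the vertex of $\tau$ in $Q$. Split $c_{\Omega Q}$ into small germs by Lemma~\ref{lem:germs}. As $\Omega$ is good, any of these germs which contains a triangle of $y$ lies in $U$. It is therefore even on $z$, and so on $y$. Joining the points $q(\tau)$ in pairs within each germ, we get a 1-chain $J_{\Omega Q}$ with
\[
\partial J_{\Omega Q}=\partial W_{\Omega Q},\qquad|J_{\Omega Q}|\le L|c_{\Omega Q}|.
\]
If $\Omega$ or $Q$ is bad, we put $J_{\Omega Q}=W_{\Omega Q}$.

Now write $y=y^Z+\sum y^\Omega+\sum y^Q$. Here $y^Z$ consists of the triangles which meet $Z$, $y^\Omega$ of the remaining triangles which meet $\Omega$, and $y^Q$ of the triangles contained in $Q$. Define 1-cycles
\[
\gamma_\Omega=\partial y^\Omega+\sum_Q(W_{\Omega Q}+J_{\Omega Q}),\qquad\gamma_Q=\partial y^Q+\sum_\Omega(W_{\Omega Q}+J_{\Omega Q}).
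\]
The added terms cancel in pairs, so
\begin{equation}\label{eq:sum}
\partial y=\partial y^Z+\sum_\Omega\gamma_\Omega+\sum_Q\gamma_Q.
\end{equation}
Each piece contains at most $2m$ vertices of $y$, so each $\gamma_\Omega$ and $\gamma_Q$ has length at most $Cm$. At most $Cm\nu$ pieces are bad or share a triangle of $y$ with a bad piece. Their cycles have total area at most $C_m\nu$, for some $C_m$ depending on $m$.

Consider any other room $\Omega$. Every edge of $\partial y^\Omega+\sum_QW_{\Omega Q}$ meets $\Omega$ and belongs to $\partial y+\partial y^Z$. As $\Omega$ is good, it belongs to $\partial y^Z$. Hence $|\gamma_\Omega|$ is at most $C$ times the number of neighbours of $\Omega$ in $Z$. The same argument applies to any other wall. So these cycles have length at most $Ck$, and hence bounded area, and at most $\Delta|Z|$ of them are non-zero. By \eqref{eq:sum},
\[
\Area(\partial y)\le C|Z|+C_m\nu\le C(|y|/m+1)+C_m\nu.
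\]
It remains to take $m$ large.
\end{proof}

\subsection{Flats}

If the stabiliser $P$ of a special cusp is virtually $\Z^2$, then the set $P$ itself represents a cusp. We call the cusps obtained in this way \emph{flat}. They form finitely many $G$-orbits. By Proposition~\ref{prop:stab} and the remarks after Lemma~\ref{lem:amenable}, the stabiliser of this flat cusp contains $P$ with finite index.

For a flat cusp $\eta$, choose $A_\eta\cong\Z^2$ in $\Stab(\eta)$. As $X$ is simply connected, there is a periodic triangulation $\Pi_\eta$ of $\R^2$ and an $A_\eta$-equivariant simplicial map $\phi_\eta:\Pi_\eta\to X$. We call this the \emph{plane} of $\eta$. Its image is polar and represents $\eta$. Write $[\Pi_\eta]$ for the image of the fundamental cycle.

\begin{lemma}\label{lem:flat}
There is a finite 2-cochain $\omega_\eta$, odd on $[\Pi_\eta]$, such that $\omega_\eta+g\omega_\eta$ is a relation for all $g\in A_\eta$. Each such $g\omega_\eta$ is even on $[\Pi_\zeta]$ for every flat cusp $\zeta\ne\eta$.
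\end{lemma}

\begin{proof}
Write $A=A_\eta$, with basis $\alpha_1,\alpha_2$, coordinates $g=(g_1,g_2)$ and supremum norm $|g|$. Take $\rho_m$ from Lemma~\ref{lem:amenable}, and let $\rho$ be a pointwise subsequential limit of $\sqrt m\rho_m$. It is $A$-invariant and square-summable on $A\backslash G$.

Fix $\ell_0>\max_id_\rho(1,\alpha_i)$. Let $g\ne1$ and $\ell>d_\rho(1,g)$. Choose a basis element $\alpha$ such that $\langle g,\alpha\rangle$ has index $|g|$ in $A$, and fix a transversal. Consider the elements $g^i\alpha^jh$ with $0\le i\le\sqrt m/(8\ell)$, $0\le j\le\sqrt m/(8\ell_0)$ and $h$ in the transversal. For large $m$ in our subsequence, they all lie at $d_{\rho_m}$-distance less than $1/2$ from $1$. So $m|g|/(64\ell\ell_0)\le2m$, and therefore $|g|\le128\ell_0\,d_\rho(1,g)$. It follows that
\[
u_i(v)=\inf_{g\in A}\big(g_i+128\ell_0\,d_\rho(g,v)\big)
\]
defines an $A$-equivariant map $u:G\to\R^2$, with $\nabla u_i\le C\rho^*$.

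Choose $(t_1,t_2)\in[0,1]^2$ uniformly at random, and let $\chi_i$ be the indicator function of $\{u_i>t_i\}$. Put $\omega=\delta\chi_1\smile\delta\chi_2$, using an $A$-invariant ordering of the vertices. A triangle $\tau$ can lie in $\omega$ only if $(t_1,t_2)$ lies in the bounding box of $u(\tau)$. Summing over each orbit of triangles gives $\E|\omega|\le C\sum_{A\backslash G}(\rho^*)^2$, so $\omega$ is almost surely finite. The map $u\circ\phi_\eta$ is at bounded distance from the identity of $\R^2$. Thus $\chi_1$ and $\chi_2$ pull back to the indicator functions of two perpendicular half-planes, each modified within a strip about its boundary. Hence $\omega$ pulls back to the generator of $H^2_c(\R^2;\Z/2)$, and is odd on $[\Pi_\eta]$.

Since $\alpha_2$ fixes $\chi_1$, we have $\omega+\alpha_2\omega=\delta e$, where $e=\delta\chi_1\smile(\chi_2+\alpha_2\chi_2)$. The vertex set $V_e$ of $e$ lies in the preimage under $u$ of a fixed compact set, and this preimage meets each $A$-orbit boundedly many times. Also $\mathbb P(v\in V_e)\le C\rho^*(v)$. By Cauchy--Schwarz, $\sigma_0(V_e)<\infty$ almost surely. Split $e$ according to the components of $V_e$. The parts have disjoint coboundaries, so $\omega+\alpha_2\omega\in\mathcal R_{\sigma_0}=\mathcal R$. The same argument applies to $\alpha_1$, and invariance of $\mathcal R$ gives the statement for all $g\in A$. Let $\omega_\eta$ be a typical outcome.

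Finally, if $\zeta\ne\eta$ then $h\omega_\eta$ misses the plane of $\zeta$ for some $h\in A$. Apply Lemma~\ref{lem:even} to the relation $g\omega_\eta+h\omega_\eta$ and the cycle $[\Pi_\zeta]$.
\end{proof}

We choose the planes and the cochains $\omega_\eta$ to be translates of finitely many. Each plane then lies uniformly close to a left coset of one of finitely many stabilisers, with distinct cusps giving distinct cosets. So a ball of given radius meets boundedly many planes.

Let $\widehat X$ be obtained from $X$ by attaching, for each flat cusp $\eta$, the cone on the 1-skeleton of $\Pi_\eta$ along $\phi_\eta$. Denote its apex by $v_\eta$, and call the vertices in $G$ \emph{ordinary}. Every edge and 2-cell has an ordinary vertex, and every ordinary vertex lies in boundedly many cells. Every finite 1-cycle in $\widehat X$ bounds, and we write $\widehat{\Area}$ for area in $\widehat X$.

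\subsection{The isoperimetric inequality}

\begin{theorem}\label{thm:linear}
There is $C$ such that $\widehat{\Area}(\gamma)\le C|\gamma|$ for every finite 1-cycle $\gamma$ in $\widehat X$.
\end{theorem}

\begin{proof}
Suppose not. Then there are least-area chains $\lambda_n$ with $|\partial\lambda_n|/|\lambda_n|\to0$. Take a random limit of their sets of ordinary vertices, carrying along the chains and the choice of planes. There are finitely many possible planes for each cusp, so the limit chain lies in a complex of the same kind, which we still call $\widehat X$.

Let $Y$ be the component of $1$ in the limit set, and let $\lambda$ consist of the limit cells which meet $Y$. Almost surely $\lambda$ is a cycle, and it is \emph{minimal}: each finite subchain has least area for its boundary. In particular $Y$ is infinite. By Lemma~\ref{lem:polar} it is polar, so it is recurrent and has at most two ends.

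\begin{claim}
Almost surely, $Y$ is one-ended.
\end{claim}

\begin{proof}
Suppose that a ball of the graph $Y$ separates two ends. Let $\lambda^+$ consist of the cells of $\lambda$ which meet one of the two infinite complementary components. This component is pointed, so at most one apex lies in infinitely many cells of $\lambda^+$. The chain $\partial\lambda^+$ is finite, and its boundary vanishes at every other vertex. The boundary of a finite 1-chain has even size, so $\partial\lambda^+$ is a cycle and has finite area.

Thus, for some $R$, there is a ball of radius $R$ in $Y$ which separates the ends, and for which both choices of $\partial\lambda^+$ have area at most $R$. By mass transport there are infinitely many such balls. Between two distant ones lies an arbitrarily large finite subchain of $\lambda$ whose boundary has area at most $2R$. This contradicts minimality.
\end{proof}

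So $Y$ represents a cusp $\xi$. Call a flat cusp \emph{deep} if some bounded neighbourhood of its plane contains infinitely many points of $Y$. Only $\xi$ can be deep.

Write $\lambda=\lambda_X+\sum_\eta\cone(s_\eta)$, where $\lambda_X$ is a chain in $X$ and $s_\eta$ is a 1-cycle in $\Pi_\eta$. Choose a 2-chain $a_\eta$ in $\Pi_\eta$ with $\partial a_\eta=s_\eta$. If $\eta$ is not deep then $s_\eta$ is finite, and we take the unique finite $a_\eta$. If $\eta$ is deep we take either of the two choices. Then
\[
z=\lambda_X+\sum_\eta\phi_\eta(a_\eta)
\]
is a 2-cycle in $X$. By Lemma~\ref{lem:even}, every relation is even on $z$.

\begin{claim}\label{claim:caps}
There is a uniform constant $D\ge1$ such that, if $\eta$ is not deep, then $\phi_\eta$ maps every vertex of $a_\eta$ into $N_D(Y)$.
\end{claim}

\begin{proof}
Suppose that a vertex $x$ of $a_\eta$ is mapped far from $Y$. Choose $g\in A_\eta$ with $g\omega_\eta$ uniformly close to $\phi_\eta(x)$. The planes are uniformly proper, and all the cycles $s_\zeta$ are mapped into $Y$. So, over the support of $g\omega_\eta$, each $a_\zeta$ agrees with either the zero chain or the whole plane. For $\zeta=\eta$ it agrees with the whole plane. Also $\lambda_X$ misses $g\omega_\eta$. By Lemma~\ref{lem:flat}, $g\omega_\eta$ is odd on $z$.

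As $\eta$ is not deep, there is $h\in A_\eta$ such that $h\omega_\eta$ is far from both $Y$ and the image of $a_\eta$. The same reasoning shows that $h\omega_\eta$ is even on $z$. But $g\omega_\eta+h\omega_\eta$ is a relation, a contradiction.
\end{proof}

Thus $z$ lies in the union of $N_D(Y)$ and the deep plane, if there is one. This union is a polar set representing $\xi$. Let $O$ consist of the vertices of the deep plane, if any, together with the vertices of all small germs which are odd on some choice of $z$. By Proposition~\ref{prop:special}, $O$ lies in the union of $H_\xi$ and the deep plane. There are finitely many orbits of special and flat cusps, so Proposition~\ref{prop:stab} and \eqref{eq:growth} give a uniform bound
\begin{equation}\label{eq:O}
|N_R(O)\cap B(x,r)|\le Cr^2\qquad(x\in G,\ r\ge1),
\end{equation}
where $R=D+L+2$. Put $Y'=Y\cap N_R(O)$. For finite $U\subset G$, let $\beta(U)$ be the number of points of $Y$ within distance $R$ of both $U$ and $G\setminus U$. Taking $R$-neighbourhoods of F\o lner sets in the polar set $Y$, we see that
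\begin{equation}\label{eq:folner}
\inf_U\frac{\beta(U)}{|Y\cap U|}=0.
\end{equation}

\begin{claim}\label{claim:iso}
For every finite $U$, we have $|Y\cap U|\le C\big(\beta(U)+|Y'\cap N_R(U)|\big)$.
\end{claim}

\begin{proof}
We use a subscript $U$ for the cells whose ordinary vertices lie in $U$, or are mapped into $U$. If $\eta$ is not deep, put $t_\eta=\partial(a_{\eta,U})+s_{\eta,U}$. Each edge of $t_\eta$ is mapped into $U$, but lies in a triangle of $a_\eta$ which is not. So $\sum|t_\eta|\le C\beta(U)$ by Claim~\ref{claim:caps}. Consider the cycle
\[
\gamma_U=\partial\Big(\lambda_U+\sum_{\eta\text{ not deep}}\cone(t_\eta)\Big).
\]
Its vertices lie in $N_D(Y)$, apart from the apex of the deep cusp. If $U$ misses the deep plane, then $\gamma_U=\partial z_U$. Since $\lambda$ is a minimal cycle and $|Y\cap U|\le3|\lambda_U|+\beta(U)$, we have
\begin{equation}\label{eq:gamma}
|\gamma_U|\le C\beta(U),\qquad|Y\cap U|\le3\,\widehat{\Area}(\gamma_U)+C\beta(U).
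\end{equation}

Suppose that $U\cap O=\emptyset$. Then $z_U$ lies in $N_D(Y)$, and Proposition~\ref{prop:surgery} gives
\[
\widehat{\Area}(\gamma_U)\le C\eps\big(|Y\cap U|+\beta(U)\big)+CC_\eps\beta(U).
\]
For small $\eps$, this and \eqref{eq:gamma} give $|Y\cap U|\le C\beta(U)$. For a general $U$, we apply this to $U\setminus O$.
\end{proof}

By \eqref{eq:folner}, it follows that $Y'$ is almost surely non-empty. In particular, $\xi$ is special or flat.

\begin{claim}
With positive probability, $Y$ lies in a bounded neighbourhood of $Y'$.
\end{claim}

\begin{proof}
Let each point of $Y$ share a unit of mass equally among its nearest points in $Y'$, and let $a(y)$ be the mass received by $y$. By mass transport $\E\,a(1)=1$, so $1\in Y'$ with positive probability. On this event, all the mass from $Y\cap B(1,r)$ arrives in $B(1,2r)$. Using mass transport again, and then \eqref{eq:O}, we get
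\begin{align*}
\E\big[\mathbf 1_{1\in Y'}|Y\cap B(1,r)|\big]&\le\E\big[\mathbf 1_{1\in Y'}\,a(Y'\cap B(1,2r))\big]\\
&=\E\big[a(1)\,|Y'\cap B(1,2r)|\big]\le Cr^2.
\end{align*}
By Borel--Cantelli, $|Y\cap B(1,r)|=O(r^4)$ almost surely on this event. Fix such an outcome.

For $x\in Y$, put $n_j=|Y\cap B(x,2Rj)|$. Claim~\ref{claim:iso} with $U=B(x,(2j+1)R)$ gives
\[
n_{j+1}\ge(1+1/C)\,n_j-|Y'\cap B(x,2R(j+1))|.
\]
The last term is $O((j+1)^2)$ uniformly in $x$, and it vanishes while $2R(j+1)<d(x,Y')$. Now $n_0=1$, and $\sum_j(j+1)^2(1+1/C)^{-j}$ converges. So $n_j$ grows exponentially once $d(x,Y')$ is large enough, and this is impossible.
\end{proof}

Fix an outcome as in the claim. Then $Y$ lies in a bounded neighbourhood of $P=\Stab(\xi)$. There are two cases.

If $P$ is virtually $\Z^2$, then $P$ represents $\xi$, and so $\xi$ is flat. The set $Y$ lies in a bounded neighbourhood of its plane. We can push $\gamma_U$ into the cone on this plane at a bounded cost per edge, and then fill it with one cone cell for each edge of the plane which is used.

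Otherwise $P$ contains no $\Z^2$, and no cusp is deep. Being connected, $Y$ lies in a bounded neighbourhood of a finitely generated subgroup of $P$, which must be two-ended. We can push $\gamma_U$, at a bounded cost per edge, to the image of a finite cycle in a periodic line. A line has no non-zero finite cycles.

In both cases $\widehat{\Area}(\gamma_U)\le C'|\gamma_U|$, with $C'$ independent of $U$. Now \eqref{eq:gamma} contradicts \eqref{eq:folner}.
\end{proof}

The passage from a linear homological inequality to relative hyperbolicity is standard; compare \cite{MP,KK}. We give the argument for our coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_1,\dots,P_j$ be the stabilisers of orbit representatives of the flat cusps. These are virtually $\Z^2$. Let $\widehat\Gamma$ be obtained from $\Gamma$ by coning off their left cosets. Then $G$ acts on $\widehat\Gamma$ with finite edge stabilisers and finitely many orbits of edges, and $\widehat\Gamma$ is quasi-isometric to the 1-skeleton of $\widehat X$.

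Let $\gamma$ be a long 18-bi-Lipschitz circuit in this 1-skeleton, and divide it into four almost equal arcs. The distances to two adjacent arcs define a map from the vertices to $\R^2$, which we extend affinely over the cells. The image of $\gamma$ winds once around a square of side at least $|\gamma|/100$, while the image of each cell has area at most $1$. So $\widehat{\Area}(\gamma)\ge(|\gamma|/100)^2$. By Theorem~\ref{thm:linear}, $|\gamma|$ is bounded. Hence $\widehat\Gamma$ is hyperbolic.

Now take a circuit of length $n$ in $\widehat\Gamma$. Replace each cone edge by a short path to the relevant plane, followed by a cone edge of $\widehat X$. The resulting cycle bounds a chain with at most $Cn$ cells. If the circuit passes through $v_\eta$, then the cells of this chain at $v_\eta$ form the cone on a 1-chain in $\Pi_\eta$ which joins the two points used. So the two neighbours of $v_\eta$ on the circuit are at distance at most $Cn$ in $\Gamma$. It follows that each edge lies in finitely many circuits of length $n$. Thus $\widehat\Gamma$ is fine, and $G$ is hyperbolic relative to $P_1,\dots,P_j$.
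\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:poincare} and~\ref{cor:gap}]
Corollary~\ref{cor:poincare} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:ST}. For Corollary~\ref{cor:gap}, rescaling a cost to have maximum $1$ shows that $\Gamma$ has planar separators. Since $\sep_\Gamma\le\wsep_\Gamma$ and $\sep_{\Z^2}(n)\simeq\sqrt n$ \cite{BST}, the group contains no $\Z^2$. So the collection in Theorem~\ref{thm:main} is empty.
\end{proof}

\end{document}
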